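\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}
\newtheorem{question}[thm]{Problem}
\newenvironment{preview}[1]
  {\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\per}{\mathbf{P}}
\newcommand{\wt}{\mathbf{Wt}}
\newcommand{\area}{\mathsf{Area}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tX}{\widetilde X}

\begin{document}
\title{Perimeter Hulls, Coherence, and Local Quasiconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCammond and Wise conjectured that a weighted $2$-complex has coherent
fundamental group whenever each minimal area disc diagram has smaller
perimeter than its boundary. We prove this conjecture. It follows from a
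sharpened form of their coherence theorem, whose hypothesis involves only
closed paths in the universal cover and is necessary as well as sufficient
for perimeter reduction in covers. The theorem also applies to group actions
with arbitrary coherent $0$-cell stabilizers. If the perimeter drops in
proportion to the area, then the fundamental group of a compact complex is
word-hyperbolic and locally quasiconvex. For positive weights, the coherence
hypothesis alone nearly forces these conclusions.

As an application, a complex with at most $r$ sides at each $1$-cell has
coherent fundamental group once its isoperimetric ratio exceeds $1-2/r$, and
this constant is optimal for every $r\geq4$. We also answer two problems of
McCammond and Wise on the straightening of paths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Coherence}
It is seldom visible from a presentation whether a group is \emph{coherent},
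that is, whether each of its finitely generated subgroups has a finite
presentation. McCammond and Wise \cite{MW} approached this question by
weighting the sides of the $2$-cells of a complex $X$. The \emph{perimeter}
$\per(Y)$ of a map $Y\to X$ is the total weight of the sides that are missing
along the $1$-cells of $Y$. Their main theorem \cite[Theorem~3.7]{MW} says
that $\pi_1X$ is coherent under the \emph{perimeter reduction hypothesis}.
This asks that every map $Y\to X$ with compact connected domain, which is an
immersion on the $1$-skeleton and is not $\pi_1$-injective, factor through a
compact connected complex of smaller perimeter with the same $\pi_1$-image.
The method was developed in \cite{MW08,MW10}, and Mart\'inez-Pedroza and Wise
\cite{MPW} extended it to groups acting on small cancellation complexes.

The original applications to one-relator groups have since been overtaken.
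These groups are coherent by work of Louder--Wilton \cite{LW} and Wise
\cite{Wi} in the presence of torsion, and of Jaikin-Zapirain--Linton \cite{JL}
in general. Linton \cite{Li} determined which of them are hyperbolic and
locally quasiconvex. A finitely generated virtually RFRS group of rational
cohomological dimension at most two is now known to be coherent exactly when
its second $L^2$-Betti number vanishes \cite{FS}. These results rest on Euler
characteristic or $L^2$-homology. Here we strengthen the perimeter criterion
itself, which presupposes no asphericity, local indicability or residual
property.

\subsection{Coherence Results}
By a \emph{minimal disc} we mean a minimal area disc diagram that is
homeomorphic to a closed disc. Our first result was conjectured by McCammond
and Wise, for compact $X$, in \cite[Problem~7.10]{MW}. To our knowledge it
has remained open.

\begin{preview}{Theorem~\ref{thm:disc}}
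Let $X$ be a connected weighted $2$-complex. If
$\per(\Delta)<\per(\partial\Delta)$ for every minimal disc $\Delta\to X$,
then $\pi_1X$ is coherent.
\end{preview}

The inequality has to be strict, and it is not enough for each closed
null-homotopic path to bound some reduced diagram of smaller perimeter
(Examples~\ref{ex:weak} and~\ref{ex:some}).

The obstacle pointed out in \cite{MW} is that a large diagram overlaps itself
in $X$, so that the sides it supplies may be counted several times. This is
why only single $2$-cells and ``spread-out'' fans are attached there. Our
remedy is to attach only the $2$-cells that are covered at least $t$ times,
and to sum over $t$. The same device shows that the \emph{hull} of a
subcomplex, which is the least subcomplex containing it whose perimeter cannot
be lowered by a finite addition, behaves well with respect to every subgroup
at once.

\begin{preview}{Theorem~\ref{thm:coherence} (Coherence theorem)}
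Let $G$ act on a simply-connected weighted $2$-complex $\tX$, preserving
weights, with $1$-cell stabilizers of bounded finite order and with coherent
$0$-cell stabilizers. If every closed path in $\tX$ is null-homotopic in its
hull, then $G$ is coherent.
\end{preview}

When $\tX$ is the universal cover of $X$, this \emph{hull hypothesis} is
equivalent to conclusion~A of \cite[Theorem~3.7]{MW}. In particular it follows
from the perimeter reduction hypothesis.

\subsection{Local Quasiconvexity Results}
A uniform drop in perimeter gives a geometric conclusion.

\begin{preview}{Theorem~\ref{thm:lqc}}
Let $G$ act properly and cocompactly on a simply-connected weighted
$2$-complex, preserving weights. Suppose that for some $\epsilon>0$, every
minimal disc satisfies
$\per(\Delta)+\epsilon\,\area(\Delta)\leq\per(\partial\Delta)$. Then $G$ is
word-hyperbolic and locally quasiconvex.
\end{preview}

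If no side has weight zero, as for the unit weighting, then most of this
follows from the hypothesis of the coherence theorem alone.

\begin{preview}{Theorem~\ref{thm:positive} (Positive weights)}
Let $X$ be a compact connected weighted $2$-complex with connected links, all
of whose sides have positive weight. Suppose that $\tX$ satisfies the hull
hypothesis, and let $G=\pi_1X$.
\begin{enumerate}
\item $G$ is word-hyperbolic or virtually $\Z^2$.
\item Every finitely generated subgroup of infinite index in $G$ is a locally
quasiconvex word-hyperbolic group.
\item If $b_1^{(2)}(G)>0$, for instance if $\chi(X)<0$, then $G$ itself is
word-hyperbolic and locally quasiconvex.
\end{enumerate}
\end{preview}

McCammond and Wise remark that they know of no word-hyperbolic group which
meets their coherence criterion without being locally quasiconvex. In the
setting above, such a group would have $b_1^{(2)}=0$. We have not been able to
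exclude this last case.

We also answer \cite[Problems~12.3 and~12.7]{MW}, which ask whether the
straightening of paths by perimeter reductions implies hyperbolicity and local
quasiconvexity, respectively. Read literally, both have negative answers, and
\cite[Theorem~12.2]{MW} needs a further assumption when its fans have more
than one $2$-cell (Examples~\ref{ex:some} and~\ref{ex:fans}). With natural
minimality assumptions, both answers are positive (Theorems~\ref{thm:fans}
and~\ref{thm:paths}).

\subsection{An application}
Write $\|\Delta\|$ for the sum of the boundary lengths of the $2$-cells of
$\Delta$. In \cite[Theorem~13.3]{MW}, a bound on the number of occurrences of
each generator is combined with a small cancellation condition. An
isoperimetric inequality can take the place of the latter.

\begin{preview}{Theorem~\ref{thm:thick}}
Let $X$ be a compact connected $2$-complex with at most $r$ sides at each
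$1$-cell. If $|\partial\Delta|>(1-\frac2r)\|\Delta\|$ for every minimal disc,
then $\pi_1X$ is coherent. If this holds with a larger constant, then $\pi_1X$
is word-hyperbolic and locally quasiconvex. For each $r\geq4$, no smaller
constant implies coherence.
\end{preview}

\subsection{Descriptions of the Sections}
Section~\ref{sec:perimeter} recalls perimeter and introduces hulls.
Section~\ref{sec:coherence} contains the coherence theorem, and
Section~\ref{sec:discs} the proof of the conjecture.
Sections~\ref{sec:hyp} and~\ref{sec:lqc} give criteria for hyperbolicity and
local quasiconvexity. They are applied to positive weights in
Section~\ref{sec:positive} and to straightening in
Section~\ref{sec:straight}. The examples are collected in
Section~\ref{sec:examples}.

Several tools are borrowed from other subjects. Our taut subcomplexes are
analogues of Hrushovski's self-sufficient sets \cite{Hr} and of the minimizing
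hulls of \cite{HI}. Summation over level sets is the discrete coarea formula,
familiar from the theory of submodular functions \cite{Lo}. An equivariant
perimeter first appeared in \cite{MPW}. We modify it by dividing by the orders
of stabilizers, as is done for curvature in \cite{MPW2}.

\section{Perimeter and hulls}\label{sec:perimeter}
In this section we fix notation and define hulls. All complexes, maps and
actions are combinatorial, and $\area$ counts $2$-cells.

\begin{defn}[Weighted $2$-complex]
A \emph{side} is a $2$-cell together with a $1$-cell of its boundary polygon.
In a \emph{weighted $2$-complex}, each side $s$ has a nonnegative integer
weight $\wt(s)$, and the sum $\wt(R)$ of the weights of the sides of each
$2$-cell $R$ is positive. Each $1$-cell $e$ has a finite perimeter $\per(e)$.
In \cite{MW} this is the sum of the weights of the sides at $e$. We allow it
to be any integer at least that large, and call the difference the
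\emph{surplus} of $e$. A subcomplex is then itself a weighted $2$-complex,
with the same values of $\per(e)$ and $\wt(R)$.
\end{defn}

\begin{defn}[Perimeter]
Let $\phi\colon D\to X$ be a map with $D$ compact. Each $1$-cell $y$ of $D$
contributes $\per(\phi y)$ minus the total weight of those sides of $X$ which
are images of sides at $y$. The \emph{perimeter} $\per(D)$ is the sum of these
nonnegative contributions. We call $\phi$ a \emph{near-immersion} if distinct
sides at any one $1$-cell of $D$ have distinct images. In that case
\begin{equation}\label{eq:near}
\per(D)=\sum_{y}\per(\phi y)-\sum_{R}\wt(\phi R),
\end{equation}
where $y$ and $R$ run over the $1$-cells and $2$-cells of $D$. Minimal area
disc diagrams are near-immersions, since they contain no cancellable pairs
\cite[\S2]{MW02}.
\end{defn}

\begin{conv}
Throughout, $\tX$ is a simply-connected weighted $2$-complex. The group $G$
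acts on $\tX$, preserving $\wt$ and $\per$, and the stabilizers of $1$-cells
are finite of bounded order. It follows that $2$-cells have finite
stabilizers. When a connected weighted complex $X$ is given, $\tX$ is its
universal cover and $G=\pi_1X$.
\end{conv}

\begin{defn}[Equivariant perimeter]
Let $H\leq G$. A subcomplex $Y\subset\tX$ is \emph{$H$-cocompact} if it is a
union of finitely many $H$-orbits of cells. Summing over orbit representatives
of its $1$-cells $e$ and $2$-cells $R$, put
\[
\per_H(Y)=\sum_e\frac{\per(e)}{|H_e|}-\sum_R\frac{\wt(R)}{|H_R|},
\qquad
\area_H(Y)=\sum_R\frac1{|H_R|}.
\]
For a covering action these are the perimeter and area of $H\backslash Y$.
\end{defn}

By the orbit-stabilizer formula, $\per_H(Y)$ is the sum of $\wt(s)/|H_s|$ over
the orbits of sides missing at $1$-cells of $Y$, plus the sum of the surpluses
divided by $|H_e|$. Its values are therefore nonnegative with bounded
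denominators, so $\per_H$ attains a minimum on any nonempty family of
$H$-cocompact subcomplexes. Note also that if $H=\langle h_1,\dots,h_k\rangle$,
then the $H$-translates of a $0$-cell $x$ and of paths from $x$ to each $h_ix$
form a connected $H$-cocompact graph.

\begin{defn}[Taut subcomplex]
Let $Y\subset\tX$ be any subcomplex, and let $S$ be a finite set of $2$-cells
not in $Y$. Write $\overline S$ for the union of their closures, and put
\[
\delta(S\mid Y)=\sum_{e\subset\overline S,\ e\not\subset Y}\per(e)
-\sum_{R\in S}\wt(R).
\]
For a real number $\eta$, we say that $Y$ is \emph{$\eta$-taut} if
$\delta(S\mid Y)\geq\eta|S|$ for all such $S$. \emph{Taut} means $0$-taut.
\end{defn}

Directly from the definition we have
\begin{equation}\label{eq:add}
\delta(S\sqcup T\mid Y)=\delta(S\mid Y)+\delta(T\mid Y\cup\overline S).
\end{equation}

\begin{lem}\label{lem:taut}
If $Z$ is taut in $\tX$ and $Y$ is taut as a subcomplex of $Z$, then $Y$ is
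taut in $\tX$. Components and arbitrary intersections of taut subcomplexes are
taut.
\end{lem}

\begin{proof}
Divide a finite set $S$ of $2$-cells outside $Y$ into the set $S_1$ of those
in $Z$ and the remainder $S_2$. By \eqref{eq:add},
$\delta(S\mid Y)\geq\delta(S_1\mid Y)+\delta(S_2\mid Z)\geq0$. This proves the
first assertion.

A component $Y$ of $Z$ is taut in $Z$, because
$\delta(S\mid Y)=\per(\overline S)\geq0$ for $S$ in $Z$ and outside $Y$. If
$Z'$ is taut, then $Z\cap Z'$ is taut in $Z$, because
$\delta(S\mid Z\cap Z')=\delta(S\mid Z')$ for $S$ in $Z$ and outside $Z'$.
Finally, an arbitrary intersection agrees on the compact set $\overline S$
with a finite subintersection.
\end{proof}

\begin{defn}[Hull]
The \emph{hull} of a subcomplex, or of a path, is the intersection of the taut
subcomplexes containing it. By Lemma~\ref{lem:taut} it is taut, and the hull
of a connected subcomplex is connected. We say that $\tX$ satisfies the
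\emph{hull hypothesis} if every closed path is null-homotopic in its hull.
Equivalently, all components of taut subcomplexes are simply-connected.
\end{defn}

\section{Coherence theorem}\label{sec:coherence}
Tautness refers to finite additions, whereas a subgroup only permits invariant
ones. The next lemma connects the two, however the translates of a finite set
may overlap.

\begin{lem}[Minimizers are taut]\label{lem:min}
Let $Y$ be $H$-cocompact and put $f=\per_H-\eta\,\area_H$. If $f(Y')\geq f(Y)$
for every $H$-cocompact $Y'\supset Y$, then $Y$ is $\eta$-taut.
\end{lem}

\begin{proof}
Let $S$ be a finite set of $2$-cells outside $Y$, and let $E$ be the set of
$1$-cells of $\overline S$ outside $Y$. For a cell $\sigma$ put
\[
m(\sigma)=\#\{h\in H: h\sigma\in S\cup E\}.
\]
The function $m$ is $H$-invariant, and $m(\sigma)/|H_\sigma|$ is the number of
members of $S\cup E$ in the orbit of $\sigma$. Summing over orbits, we obtain
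\[
\delta(S\mid Y)-\eta|S|=\sum_e m(e)\frac{\per(e)}{|H_e|}
-\sum_R m(R)\frac{\wt(R)+\eta}{|H_R|}.
\]
If $e$ lies on $\partial R$ and outside $Y$, then $hR\in S$ implies $he\in E$,
so $m(e)\geq m(R)$.

For each integer $t\geq1$, let $Y_t$ be the union of $Y$ with the closed
$2$-cells $R$ for which $m(R)\geq t$. It is $H$-cocompact. A $2$-cell $R$
outside $Y$ belongs to $Y_t$ for exactly $m(R)$ values of $t$. A $1$-cell $e$
outside $Y$ belongs to $Y_t$ for at most $m(e)$ values of $t$. Hence
\[
\delta(S\mid Y)-\eta|S|\ \geq\ \sum_{t\geq1}\big(f(Y_t)-f(Y)\big)\ \geq\ 0.
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cocompact}
The hull of an $H$-cocompact subcomplex $C$ is $H$-cocompact.
\end{lem}

\begin{proof}
The hull is $H$-invariant. By Lemma~\ref{lem:min}, it is contained in any
$H$-cocompact $Y\supset C$ for which $\per_H(Y)$ is least.
\end{proof}

\begin{thm}[Coherence theorem]\label{thm:coherence}
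\

A) If $\tX$ satisfies the hull hypothesis, then each finitely generated
$H\leq G$ acts cocompactly on a simply-connected taut subcomplex. If moreover
the $0$-cell stabilizers are coherent, then $G$ is coherent.

B) Let $X$ be a connected weighted $2$-complex. Then $\tX$ satisfies the hull
hypothesis if and only if, in every cover of $X$, each compact connected
subcomplex that is not $\pi_1$-injective lies in a compact connected
subcomplex of smaller perimeter.
\end{thm}

\begin{proof}
For Statement A, let $Y$ be the hull of a connected $H$-cocompact graph. It is
connected and taut, hence simply-connected, and it is $H$-cocompact by
Lemma~\ref{lem:cocompact}. For a covering action we are done, since
$H=\pi_1(H\backslash Y)$.

In general, a group acting cocompactly on a simply-connected complex, with
finitely presented $0$-cell stabilizers and finitely generated $1$-cell
stabilizers, is finitely presented \cite{Br}. So it suffices to show that
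$H_v$ is finitely generated for each $0$-cell $v$ of $Y$. We may assume that
$Y$ is not a point.

Form a graph $\Lambda$ whose vertices are the ends of the $1$-cells of $Y$.
Join the two ends of each $1$-cell by a \emph{long} edge, and the two ends at
each corner of a $2$-cell of $Y$ by a \emph{short} edge. Adding a short edge
for every pair of ends at a common $0$-cell would make $\Lambda$ connected.
Since $H$ is finitely generated, finitely many orbits of such edges suffice,
and we add these. Let $\Lambda_v$ consist of the ends at $v$ and the short
edges between them.

Suppose that $\Lambda_v$ has a component $\Lambda'\neq\Lambda_v$. Assign to
each $1$-cell of $Y$ the number of its ends in $\Lambda'$. This is a cocycle
modulo~$2$, because the two ends at a corner are joined by a short edge. A
path in $\Lambda$ from $\Lambda'$ to $\Lambda_v-\Lambda'$ projects to a closed
path in $Y$ on which the cocycle is odd. This is impossible, as $Y$ is
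simply-connected. Thus $H_v$ acts on the connected graph $\Lambda_v$ with
finite vertex stabilizers and finite quotient, and so it is finitely
generated.

For Statement B, first assume the hull hypothesis. Let
$Y\subset H\backslash\tX$ be compact, connected and not $\pi_1$-injective. Its
preimage in $\tX$ has a component that is not simply-connected, so this
preimage is not taut. By Lemma~\ref{lem:min}, some compact $Y'\supset Y$ has
smaller perimeter, and then so does the component of $Y'$ containing $Y$.

Conversely, the hull of a closed path is compact by
Lemma~\ref{lem:cocompact}. Being taut, it lies in no compact subcomplex of
smaller perimeter. The stated property, applied to the cover $\tX$, shows that
it is simply-connected.
\end{proof}

\section{Disc diagrams}\label{sec:discs}
A second use of level sets shows that tautness can be pulled back along any
near-immersion. The conjecture follows quickly from this.

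\begin{lem}[Pulling back]\label{lem:pull}
Let $Y$ be $\eta$-taut, let $\phi\colon D\to\tX$ be a near-immersion with $D$
compact, and let $D_0=\phi^{-1}(Y)$. Then
\[
\per(D)-\per(D_0)\geq\eta\big(\area(D)-\area(D_0)\big).
\]
If $A\subset D_0$ is a graph none of whose $1$-cells lies on a $2$-cell of
$D_0$, then $\per(D_0)\geq\per(A)$.
\end{lem}

\begin{proof}
For a cell $\sigma$ outside $Y$, let $m(\sigma)$ be the number of cells of $D$
that map to it. Suppose that $R$ has a side $s$ at a $1$-cell $e$ outside $Y$.
There are $m(R)$ sides of $D$ mapping to $s$. Since $\phi$ is a
near-immersion, they lie at distinct $1$-cells, so $m(e)\geq m(R)$.

Let $S_t$ be the set of $2$-cells $R$ outside $Y$ with $m(R)\geq t$. Each
$1$-cell $e$ outside $Y$ lies in $\overline{S_t}$ for at most $m(e)$ values of
$t\geq1$. By \eqref{eq:near},
\[
\per(D)-\per(D_0)=\sum_e m(e)\per(e)-\sum_R m(R)\wt(R)
\geq\sum_{t\geq1}\delta(S_t\mid Y)\geq\eta\sum_{t\geq1}|S_t|,
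\]
and the last sum equals $\area(D)-\area(D_0)$. For the second assertion, each
$1$-cell $y$ of $A$ contributes all of $\per(\phi y)$ to $\per(D_0)$, and the
other contributions are nonnegative.
\end{proof}

\begin{prop}\label{prop:disc}
Let $\epsilon\geq0$, and suppose that
$\per(\Delta)+\epsilon\,\area(\Delta)<\per(\partial\Delta)$ for every minimal
disc $\Delta\to\tX$. Then every component of a $(-\epsilon)$-taut subcomplex
$Y$ is simply-connected.
\end{prop}

\begin{proof}
Otherwise there is a disc diagram $\Delta\to\tX$ whose boundary path lies in
$Y$ and is essential there. Choose one of least area and, subject to this,
with the fewest $1$-cells. It is a minimal area diagram for its boundary path.
It has no cut $0$-cell, since otherwise its boundary path would be a
concatenation of the boundary paths of two smaller diagrams, one of which
would be essential in $Y$. It is neither a point nor a single $1$-cell. Thus
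$\Delta$ is a minimal disc.

Suppose that a $2$-cell $R$ of $\Delta$ maps into $Y$ and has a $1$-cell $y$
on $\partial\Delta$. Deleting the interiors of $R$ and $y$ lowers the area and
changes the boundary path by a homotopy in $Y$, contrary to our choice. So
Lemma~\ref{lem:pull} applies with $D=\Delta$ and $A=\partial\Delta$, and it
gives
\[
\per(\Delta)\geq\per(D_0)-\epsilon\,\area(\Delta)
\geq\per(\partial\Delta)-\epsilon\,\area(\Delta).
\]
This contradicts the hypothesis.
\end{proof}

\begin{thm}[Disc coherence]\label{thm:disc}
If $\per(\Delta)<\per(\partial\Delta)$ for every minimal disc in a connected
weighted $2$-complex $X$, then $\pi_1X$ is coherent. More generally, if this
holds in $\tX$ and the $0$-cell stabilizers of $G$ are coherent, then $G$ is
coherent.
\end{thm}

\begin{proof}
The minimal discs in a universal cover are the lifts of the minimal discs in
the base. Proposition~\ref{prop:disc} with $\epsilon=0$ gives the hull
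hypothesis, and Theorem~\ref{thm:coherence} applies.
\end{proof}

\section{Hyperbolicity}\label{sec:hyp}
From now on $G$ acts cocompactly and properly, the latter meaning that all
cell stabilizers are finite. Distances are measured in the $1$-skeleton. Fix
$M,L\geq1$ with $\per(e)\leq M$ and $|\partial R|\leq L$ for all $e$ and $R$.
In this section we assume, for some real $\eta$ and some $c>0$, that
\begin{equation}\label{eq:iso}
\per(\overline S)-\eta|S|\geq c\,|S|^{2/3}
\quad\text{for every finite set $S$ of $2$-cells.}
\end{equation}
The next lemma adapts the usual way of estimating a filling radius from a
filling volume \cite{Gr}.

\begin{lem}\label{lem:radius}
Assume \eqref{eq:iso}. There is a constant $C$ such that each path $\alpha$ of
length $n\geq1$ is contained in an $\eta$-taut subcomplex, all of whose
$0$-cells lie within $C\sqrt n$ of $\alpha$.
\end{lem}

\begin{proof}
Identify $\alpha$ with its image. The quantity $\delta(S\mid\alpha)-\eta|S|$
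vanishes when $S$ is empty and is at least $c|S|^{2/3}-Mn$. As $\delta$ is an
integer, this quantity attains its minimum, at a set $S$ with
$|S|\leq(Mn/c)^{3/2}$. By \eqref{eq:add}, $\alpha\cup\overline S$ is
$\eta$-taut.

Let $S_j$ consist of the members of $S$ whose $0$-cells are all at distance
more than $jL$ from $\alpha$, and let $v_j=|S_j|$. Fix $j\geq1$. No $1$-cell
of $\overline{S_j}$ lies on $\alpha$, and any member of $S$ that shares a
$1$-cell with a member of $S_j$ belongs to $S_{j-1}$. Comparing $S$ with
$S-S_j$, we find that
\[
\eta v_j\geq\delta\big(S_j\mid\alpha\cup\overline{S-S_j}\big)
\geq\per(\overline{S_j})-ML(v_{j-1}-v_j).
\]
By \eqref{eq:iso}, $v_{j-1}\geq v_j+7\kappa v_j^{2/3}$, where
$\kappa=\min\{1,c/(7ML)\}$. If $v_j\geq1$, this gives
$v_{j-1}^{1/3}\geq v_j^{1/3}+\kappa$. Hence $S_j$ is empty unless
$j\kappa\leq v_0^{1/3}\leq(Mn/c)^{1/2}$, and the lemma follows.
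\end{proof}

We shall use a theorem of Bonk \cite{Bo}. A \emph{$t$-detour} in a geodesic
metric space is a path that avoids the open $t$-ball about some point of a
geodesic joining its endpoints. Let $\ell(t)$ be the infimum of the lengths of
$t$-detours. Bonk's theorem states that the space is Gromov hyperbolic if and
only if $\ell(t)/t\to\infty$ as $t\to\infty$.

\begin{prop}\label{prop:hyp}
Assume \eqref{eq:iso}. Either of the following implies that $G$ is
word-hyperbolic.
\begin{enumerate}
\item[(a)] All components of $\eta$-taut subcomplexes are simply-connected.
\item[(b)] There is $K\geq1$ such that any two $0$-cells $u,u'$ in the same
component of an $\eta$-taut subcomplex $Z$ are joined, in the $K$-neighborhood
of $Z$, by a path of length at most $Kd(u,u')+K$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\tX^{(1)}$ is not hyperbolic. Apply Bonk's theorem and move the
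points involved to nearby $0$-cells. We obtain a constant $A$ and, for
arbitrarily large $t$, a path $\alpha$ of length at most $At$, a geodesic
$\beta$ with the same endpoints, and a $0$-cell $p$ of $\beta$ with
$d(p,\alpha)\geq t$. Put $\rho=C\sqrt{2At}$, so that $\rho/t\to0$. We take $t$
large.

Assume (a). By Lemma~\ref{lem:radius}, the closed path $\alpha\beta^{-1}$ lies
in an $\eta$-taut subcomplex $Z$ within distance $\rho$ of it. Let $x$ be the
initial point of $\beta$. Let $E$ be the set of $1$-cells of $Z$ that join a
$0$-cell $v$ satisfying
\[
d(v,p)\leq t/2\qquad\text{and}\qquad d(x,v)=d(x,p)
\]
to a $0$-cell farther from $x$. Such a $v$ is within $\rho$ of a $0$-cell $q$
of $\alpha\beta^{-1}$, and $q$ must lie on $\beta$. Then
$d(q,p)=|d(x,q)-d(x,p)|\leq\rho$, so $d(v,p)\leq2\rho$.

A $2$-cell of $Z$ with a $1$-cell in $E$ therefore lies within $2\rho+L<t/2$
of $p$. Its boundary traverses $E$ precisely when it enters or leaves the
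closed ball of radius $d(x,p)$ about $x$, which happens an even number of
times. So $E$ is a cocycle modulo~$2$ on $Z$. But $\alpha\beta^{-1}$ traverses
$E$ exactly once, contradicting (a).

Assume (b). Let $s=\lfloor t/(16K)\rfloor$ and write
$\beta=\beta_1\beta_2\beta_3$, where $\beta_2$ has length $2s$ and midpoint
$p$. Apply Lemma~\ref{lem:radius} and (b) to
$\sigma=\beta_1^{-1}\alpha\beta_3^{-1}$. We find that the endpoints of
$\beta_2$ are joined by a path $\tau$ of length at most $2Ks+K$ which stays
within $\rho+K$ of $\sigma$. Since $\tau$ also stays within $t/2$ of $p$, each
of its $0$-cells is within $\rho+K$ of $\beta_1$ or of $\beta_3$. Hence
$2s=d(\beta_1,\beta_3)\leq2(\rho+K)+1$, which fails for large $t$.
\end{proof}

\section{Quasiconvexity theorems}\label{sec:lqc}
Local quasiconvexity comes from playing two values of $\eta$ against each
other.

\begin{prop}\label{prop:lqc}
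Let $\eta'<\eta$ be rational numbers such that:
\begin{enumerate}
\item[(i)] all components of $\eta'$-taut subcomplexes are simply-connected;
\item[(ii)] for each finitely generated $H\leq G$, the function
$\per_H-\eta\,\area_H$ is bounded below on $H$-cocompact subcomplexes, and it
is nonnegative when $H$ is trivial.
\end{enumerate}
Then $G$ is word-hyperbolic and locally quasiconvex.
\end{prop}

\begin{proof}
Put $c=\eta-\eta'$. By (ii), inequality \eqref{eq:iso} holds with $\eta'$ in
place of $\eta$, so $G$ is word-hyperbolic by Proposition~\ref{prop:hyp}(a).

Let $H$ be finitely generated and let $\Gamma$ be a connected $H$-cocompact
graph. The function in (ii) has bounded denominators, so it attains a minimum
among the $H$-cocompact subcomplexes containing $\Gamma$, say at $Y$. By
Lemma~\ref{lem:min}, $Y$ is $\eta$-taut. The component $Y_0$ of $Y$ containing
$\Gamma$ is $H$-cocompact.

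Let $\gamma$ be a geodesic of $\tX$ between distinct $0$-cells $x,y$ of $Y_0$.
For every finite set $S$ of $2$-cells outside $Y$,
\[
\delta(S\mid Y\cup\gamma)-\eta'|S|\geq c|S|-M|\gamma|.
\]
Choose $S$ to minimize the left side. Comparison with the empty set gives
$|S|\leq M|\gamma|/c$. By \eqref{eq:add}, the complex
$Z=Y\cup\gamma\cup\overline S$ is $\eta'$-taut.

Let $\alpha$ be a path in $Y_0$ from $x$ to $y$. By (i), $\gamma\alpha^{-1}$
is null-homotopic in $Z$. So with coefficients modulo~$2$ we have
$\gamma+\alpha=\partial z_S+\partial z_Y$, where the $2$-chains $z_S$ and
$z_Y$ are supported on $S$ and in $Y$. The $1$-chain
\[
\gamma+\partial z_S=\alpha+\partial z_Y
\]
lies in $Y$, has boundary $x+y$, and has at most $|\gamma|+L|S|$ $1$-cells. It
therefore contains a path in $Y_0$ from $x$ to $y$ of length at most
$(1+LM/c)\,d(x,y)$. Thus $Y_0$ is quasi-isometrically embedded in $\tX$. It
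follows that $H$ is undistorted in $G$, and hence quasiconvex.
\end{proof}

\begin{thm}[Local quasiconvexity]\label{thm:lqc}
Let $G$ act properly and cocompactly on $\tX$. Suppose that for some
$\epsilon>0$, every minimal disc satisfies
$\per(\Delta)+\epsilon\,\area(\Delta)\leq\per(\partial\Delta)$. Then $G$ is
word-hyperbolic and locally quasiconvex.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:lqc} with $\eta=0$ and $-\epsilon<\eta'<0$.
Condition (i) follows from Proposition~\ref{prop:disc}, and (ii) holds because
$\per_H\geq0$.
\end{proof}

The square torus with the unit weighting satisfies the hypothesis of
Theorem~\ref{thm:disc}, so the area term cannot be omitted.

\begin{thm}[Isoperimetric criterion]\label{thm:thick}
Let $X$ be a compact connected $2$-complex with at most $r$ sides at each
$1$-cell. If $|\partial\Delta|>(1-\frac2r)\|\Delta\|$ for every minimal disc,
then $\pi_1X$ is coherent. If this holds with a larger constant, then $\pi_1X$
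is word-hyperbolic and locally quasiconvex. For each $r\geq4$, no smaller
constant implies coherence.
\end{thm}

\begin{proof}
Give each side weight $1$ and each $1$-cell perimeter $r$. A minimal disc with
$I$ interior $1$-cells has $\|\Delta\|=2I+|\partial\Delta|$. By
\eqref{eq:near},
\[
\per(\partial\Delta)-\per(\Delta)=\|\Delta\|-rI
=\tfrac r2\Big(|\partial\Delta|-\big(1-\tfrac2r\big)\|\Delta\|\Big).
\]
Since $\|\Delta\|\geq\area(\Delta)$, the first two assertions follow from
Theorems~\ref{thm:disc} and~\ref{thm:lqc}. The third is proved in
Example~\ref{ex:sharp}.
\end{proof}

\section{Positive weights}\label{sec:positive}
When every side has positive weight, perimeter is comparable to the size of a
boundary in the dual graph. The hypotheses of the last two sections can then
be extracted from the group.

\begin{thm}[Positive weights]\label{thm:positive}
Let $X$ be a compact connected weighted $2$-complex with connected links, all
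of whose sides have positive weight. Suppose that $\tX$ satisfies the hull
hypothesis, and let $G=\pi_1X$.
\begin{enumerate}
\item $G$ is word-hyperbolic or virtually $\Z^2$.
\item Every finitely generated subgroup of infinite index in $G$ is a locally
quasiconvex word-hyperbolic group.
\item If $b_1^{(2)}(G)>0$, for instance if $\chi(X)<0$, then $G$ itself is
word-hyperbolic and locally quasiconvex.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $X$ has a $2$-cell. Let $\Gamma$ be the graph whose
vertices are the $2$-cells of $\tX$, two being adjacent if they share a
$1$-cell. As the links are connected, $\tX$ is the union of its closed
$2$-cells and $\Gamma$ is connected. Moreover, $\Gamma$ has bounded valence
and is quasi-isometric to $G$. In any cover of $X$, the perimeter of a compact
subcomplex is at least the number of $2$-cells outside it that share a
$1$-cell with it.

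\smallskip
(1) Suppose that $G$ is not finite, virtually $\Z$, or virtually $\Z^2$. By
Gromov's polynomial growth theorem, in the form given in \cite{DW}, its growth
function is bounded below by a positive multiple of $n^3$. By Varopoulos'
inequality \cite{CS}, every finite vertex set $S$ of a Cayley graph, and hence
of $\Gamma$, has at least $c|S|^{2/3}$ neighbors outside $S$, for some $c>0$.
So \eqref{eq:iso} holds with $\eta=0$, and Proposition~\ref{prop:hyp}(a)
applies.

\smallskip
(2) Let $J$ be such a subgroup. By Theorem~\ref{thm:coherence} it acts
cocompactly on a simply-connected taut subcomplex $Y$, and $Y\neq\tX$ because
$J$ has infinite index. By cocompactness there is $D$ such that every $2$-cell
of $Y$ is within distance $D$ in $\Gamma$ of a $2$-cell outside $Y$.

Let $H\leq J$ and let $Z\subset Y$ be $H$-cocompact. Each $2$-cell of
$H\backslash Z$ is within distance $D$ in $H\backslash\Gamma$ of a $2$-cell
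that lies outside $H\backslash Z$ and shares a $1$-cell with it. There are at
most $\per_H(Z)$ of the latter. As $\Gamma$ has bounded valence,
$\per_H(Z)\geq\eta\,\area_H(Z)$ for a rational $\eta>0$ independent of $H$ and
$Z$.

Now regard $Y$ as a weighted complex in its own right. Its taut subcomplexes
are taut in $\tX$ by Lemma~\ref{lem:taut}, so their components are
simply-connected. Proposition~\ref{prop:lqc} therefore applies to the action
of $J$ on $Y$, with $\eta'=0$.

\smallskip
(3) Let $H=\langle h_1,\dots,h_k\rangle$ with $k\geq0$, let $Z$ be
$H$-cocompact, and write $\widehat Z=H\backslash Z$ and $p=\per(\widehat Z)$.
We shall find a constant $C$, depending only on $X$, such that
\begin{equation}\label{eq:volume}
\area(\widehat Z)\leq C(p+k).
\end{equation}
Proposition~\ref{prop:lqc} then applies with $\eta'=0$ and $0<\eta\leq1/C$. We
may discard the isolated $0$-cells of $Z$. The argument is a trace estimate in
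the manner of \cite{CG}; see \cite[Chapter~1]{Lu} for von Neumann dimension.

Let $\Pi$ be the orthogonal projection from the square-summable $1$-cochains
of $\tX$ onto the cocycles. The number $\pi(e)=\langle\Pi e,e\rangle\in[0,1]$
depends only on the image of the $1$-cell $e$ in $X$. As $G$ is infinite, the
coboundary is injective on square-summable $0$-cochains, and so
\begin{equation}\label{eq:betti}
\sum_{e\subset X}\pi(e)-|X^{(0)}|=b_1^{(2)}(G).
\end{equation}
Extending by zero, applying $\Pi$, and restricting to $Z$ defines a positive
$H$-equivariant contraction of the square-summable $1$-cochains of $Z$. Its
image consists of cocycles of $Z$. Hence the square-summable cocycles of $Z$
have $H$-dimension at least its trace, which is
$\sum_{e\subset\widehat Z}\pi(e)$.

Fix a $0$-cell $x$ of $\tX$ and paths $\gamma_i$ from $x$ to $h_ix$. Let $V$
be the space of square-summable cocycles $z$ of $Z$ which vanish on every
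$1$-cell with a missing side and which, after extension by zero, sum to zero
along every $H$-translate of every $\gamma_i$. These are at most $p+k$ bounded
equivariant conditions with values in $\ell^2(H)$. Therefore
$\dim_HV\geq\sum_{e\subset\widehat Z}\pi(e)-p-k$.

The extension of any $z\in V$ is a cocycle on $\tX$, so it is the coboundary
of a unique function $u$ with $u(x)=0$. This function vanishes on $Hx$. For a
$0$-cell $v$ and $h\in H$, the value $u(hv)$ is thus the sum of $z$ along the
$h$-translate of a fixed path from $x$ to $v$. So $z\mapsto u|_{Z^{(0)}}$ is a
bounded equivariant injection of $V$ into $\ell^2(Z^{(0)})$, and
\begin{equation}\label{eq:trace}
\sum_{e\subset\widehat Z}\pi(e)-|\widehat Z^{(0)}|\leq p+k.
\end{equation}

Let $m(\sigma)$ be the number of cells of $\widehat Z$ over a cell $\sigma$ of
$X$. If $R$ has a side at $e$, then $m(e)-m(R)$ counts the missing copies of
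that side, so it lies between $0$ and $p$. If $e$ has an end at $v$, then
$m(v)-m(e)$ counts the $0$-cells over $v$ at which that end is absent. Since
links are connected, each of these $0$-cells is an endpoint of a $1$-cell of
$\widehat Z$ with a missing side. So this difference lies between $0$ and
$2p$. As $X$ is connected, all the numbers $m(\sigma)$ are within $C_1p$ of
their maximum $\mu$. Now \eqref{eq:betti} and \eqref{eq:trace} give
$\mu\,b_1^{(2)}(G)\leq C_2p+k$, where $C_1$ and $C_2$ depend only on $X$. This
proves \eqref{eq:volume}.

Finally, $b_1^{(2)}(G)\geq-\chi(X)$ by the $L^2$ Euler--Poincar\'e formula.
\end{proof}

We leave the remaining case open.

\begin{question}
Let $X$ be as in Theorem~\ref{thm:positive}, with $\pi_1X$ a nonelementary
word-hyperbolic group. Must $b_1^{(2)}(\pi_1X)$ be positive?
\end{question}

\section{Straightening}\label{sec:straight}
In this section $X$ is a compact connected weighted $2$-complex. We prove the
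positive forms of \cite[Problems~12.3 and~12.7]{MW}.

A \emph{fan} $F\to X$ is a disc made of a row of $2$-cells, whose boundary is
divided into an \emph{outer path} and an \emph{inner path}. Its packed version
$\widetilde F$ has the same $1$-skeleton, and has additional $2$-cells only
where $2$-cells are attached along proper powers. By definition
$\widetilde F\to X$ is a near-immersion \cite[\S10]{MW}. The fan is
\emph{perimeter-reducing} if $\widetilde F$ has smaller perimeter than its
outer path.

\begin{defn}[Straightening]
A collection $\mathcal T$ of fans \emph{straightens paths} if there is
$K\geq1$ with the following property. Each path in $\tX$, with endpoints $u$
and $u'$ say, can be changed by removing backtracks and by replacing outer
paths of fans in $\mathcal T$ with their inner paths, until its
$K$-neighborhood contains a path from $u$ to $u'$ of length at most
$Kd(u,u')+K$.
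\end{defn}

The \emph{straightening hypothesis} of \cite{MW} asks for such a collection of
perimeter-reducing, spread-out fans. We do not need fans to be spread-out, but
we do need every part of a fan to take part in the reduction.

\begin{defn}[Tight fan]
A fan $F$ is \emph{tight} if $\per(\widetilde F)<\per(F')$ for every proper
subcomplex $F'\subset\widetilde F$ containing the outer path.
\end{defn}

A perimeter-reducing fan with a single $2$-cell is tight. Indeed, any such
$F'$ is either a graph containing the outer path, or is obtained from
$\widetilde F$ by deleting open $2$-cells.

\begin{thm}[Straightening and hyperbolicity]\label{thm:fans}
If a collection $\mathcal T$ of tight fans straightens paths, then every
finitely generated subgroup of $\pi_1X$ is undistorted. If $\mathcal T$ is
also finite, then $\pi_1X$ is word-hyperbolic and locally quasiconvex.
\end{thm}

\begin{proof}
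For the first assertion put $\eta=0$. For the second put $\eta=-1/(2m)$, where
$m\geq1$ bounds $\area(\widetilde F)$ for $F\in\mathcal T$. Let $Z$ be
$\eta$-taut, and consider a lift $\widetilde F\to\tX$ whose outer path lies in
$Z$. If $F'$ is the preimage of $Z$, then
$\per(\widetilde F)-\per(F')\geq-\frac12$ by Lemma~\ref{lem:pull}. Perimeters
are integers and $F$ is tight, so $F'=\widetilde F$. Thus a path in $Z$
remains in $Z$ while it is straightened.

With $\eta=0$, take $Z$ to be the hull of a connected $H$-cocompact graph. Its
$K$-neighborhood is connected and $H$-cocompact, and contains a path of length
at most $Kd(u,u')+K$ between any two $0$-cells $u,u'$ of $Z$. So $H$ is
undistorted. With $\eta<0$, inequality \eqref{eq:iso} holds for $c=-\eta$, and
we have just verified condition (b) of Proposition~\ref{prop:hyp}.
\end{proof}

Now fix $K\geq1$ and $\epsilon>0$. A \emph{least diagram} for a path $\alpha$
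in $\tX$ is a disc diagram whose area is least among all diagrams with
boundary $\alpha\beta^{-1}$, where $\beta$ ranges over the
$(K,\epsilon)$-quasigeodesics with the same endpoints as $\alpha$.

\begin{thm}[Straightening by diagrams]\label{thm:paths}
Suppose that every path $\alpha$ has a least diagram $\Delta$ which either has
no $2$-cells or satisfies $\per(\Delta)<\per(\alpha)$. Then every finitely
generated subgroup of $\pi_1X$ is undistorted. In particular, if $\pi_1X$ is
word-hyperbolic, then it is locally quasiconvex.
\end{thm}

\begin{proof}
Let $Y$ be the hull of a connected $H$-cocompact graph, and let $x,y$ be
distinct $0$-cells of $Y$. Among the paths in $Y$ from $x$ to $y$, choose
$\alpha$ to minimize first the area of a least diagram and then the length.
Let $\Delta$, with boundary $\alpha\beta^{-1}$, be the diagram provided by the
hypothesis.

The path $\alpha$ embeds in $\Delta$. Otherwise a closed subpath would bound a
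subdiagram that could be cut off, shortening $\alpha$ without increasing the
area. No $2$-cell of $\Delta$ with a $1$-cell on $\alpha$ maps into $Y$, since
pushing $\alpha$ across it would lower the area. Lemma~\ref{lem:pull} now
gives $\per(\Delta)\geq\per(\alpha)$, so $\Delta$ is a tree. Hence
$|\alpha|\leq|\beta|\leq K(d(x,y)+\epsilon)$, and $Y$ is quasi-isometrically
embedded.
\end{proof}

\section{Examples}\label{sec:examples}
We end with four examples that mark the limits of the theorems above.

\begin{exmp}[The weak inequality]\label{ex:weak}
Take the standard $2$-complex of any finite presentation whose relators have
length at least two, and cut each $2$-cell in two by a chord. Give weight $1$
to the two sides at each chord and weight $0$ to all other sides. An interior
$1$-cell of a minimal disc $\Delta$ has no missing side of positive weight, so
$\per(\Delta)\leq\per(\partial\Delta)$. The weak form of the inequality in
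Theorem~\ref{thm:disc} thus places no restriction on the group.
\end{exmp}

\begin{exmp}[Diagrams that are not minimal]\label{ex:some}
Let $X_0$ be the standard $2$-complex of a finite presentation of an
incoherent word-hyperbolic group \cite{Ri}. Such a group is not locally
quasiconvex. For each generator $x$, add a generator $x'$ and a bigon with
boundary $x'x^{-1}$. Also add, as relators, all words obtained from the
original relators by priming some letters. The resulting complex $X$ has the
same fundamental group. Give both sides of each bigon weight $N$, and give all
other sides weight $1$. Let $d$ bound the number of these other sides at a
$1$-cell.

Let $\alpha$ be a path of length $n\geq1$ in $\tX$, so that
$\per(\alpha)\geq Nn$. Erase its primes to obtain $\alpha_0$, and let
$\beta_0$ be a geodesic in $\tX_0$ with the same endpoints. Then
$\alpha_0\beta_0^{-1}$ bounds a diagram over $X_0$ with at most $Cn$
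$1$-cells, where $C$ depends only on $X_0$.

Thicken each $1$-cell of this diagram to a bigon, placed so that $\alpha$
reads the correct labels. This is possible unless $\alpha$ traverses the
$1$-cell twice with the same label. There are at most $n/2$ such $1$-cells,
and we simply give each of them that label. The result is a near-immersed
diagram $\Delta$ over $X$ with boundary $\alpha\beta^{-1}$, where $\beta$ is a
geodesic. If $N>4dC$, then
\[
\per(\Delta)\leq Nn/2+2dCn<\per(\alpha).
\]
This answers \cite[Problem~12.7]{MW} in the negative, since that problem does
not ask for least area. Taking $\alpha$ to be closed, we see that every
nontrivial closed path in $\tX$ bounds a reduced diagram of smaller perimeter,
although $\pi_1X$ is incoherent.
\end{exmp}

\begin{exmp}[Fans that are not tight]\label{ex:fans}
Start with the commutator presentation of $\Z^2$ or of $F_2\times F_2$. For
each generator $x$, add a generator $x'$ and a bigon $B_x$ with boundary
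$x'x^{-1}$. Give the side at $x'$ weight $16$ and all other sides weight $1$.
Then $\per(x')=16$, $\per(x)\leq5$ and $\per(B_x)=\per(x)-1$. So $B_x$ is a
perimeter-reducing fan with either $x$ or $x'$ as its outer path.

Let $x$ and $y$ be generators, or inverses of generators, from different
direct factors. Gluing $B_x$ to the square with boundary $xyx^{-1}y^{-1}$
gives a fan $F$ with outer path $x'y$ and inner path $yx$, and
\[
\per(F)=2\per(x)+2\per(y)-5\leq15<\per(x'y).
\]
None of these outer paths repeats a $1$-cell of $X$, so all of the fans are
spread-out in the sense of \cite{MW}. They allow us to erase primes, and to
change $xy$ into $x'y$ and then into $yx$. Together with the removal of
backtracks, these moves turn any path into a geodesic.

The straightening hypothesis therefore holds with a finite collection of fans.
The case of $\Z^2$ answers \cite[Problem~12.3]{MW} in the negative. The group
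$F_2\times F_2$ has a finitely generated subgroup with unsolvable membership
problem \cite{Mi}, and that subgroup must be distorted. So
\cite[Theorem~12.2]{MW} requires an assumption such as tightness. Its proof
uses that a subcomplex of minimal perimeter which contains the outer path of a
fan contains the whole fan, and this can fail when it already contains $B_x$.
The small cancellation applications in \cite{MW} use fans with one $2$-cell
and are not affected.
\end{exmp}

\begin{exmp}[The constant $1-2/r$]\label{ex:sharp}
Let $r\geq4$ and $g\geq5$. Consider the graph with one black vertex and one
white vertex, joined by edges colored $1,\dots,r$. Since free groups are
residually finite, it has a finite connected cover $\Theta$ of girth at least
$2g$. Take an oriented $1$-cell for each white vertex of $\Theta$ and an
oriented $r$-gon for each black vertex. Glue the $i$-th side of each $r$-gon,
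preserving orientation, to the $1$-cell at the other end of its edge of color
$i$.

The resulting complex $X$ has $r$ sides at each $1$-cell. It has equally many
$1$-cells and $2$-cells, so $\chi(X)>0$. An immersed cycle of length $k$ in a
link determines an immersed cycle of length $2k$ in $\Theta$, so all links
have girth at least $g$.

Let $\Delta$ be a minimal disc with $I$ interior $1$-cells and $J$ interior
$0$-cells. Then $gJ\leq2I$ and $\area(\Delta)-I+J=1$, which gives
$I<\frac g{g-2}\area(\Delta)$. Hence
\[
|\partial\Delta|=\|\Delta\|-2I>
\Big(1-\frac2r\cdot\frac g{g-2}\Big)\|\Delta\|.
\]
The constant on the right tends to $1-2/r$ as $g\to\infty$. It is positive, so
$\pi_1X$ is word-hyperbolic.

Cutting each $r$-gon into $r$ squares makes $X$ a nonpositively curved square
complex, because the new links are $r$-cycles and complete bipartite graphs
$K_{2,r}$. So $X$ is aspherical, and $\pi_1X$ is virtually special \cite{Ag13}
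and hence virtually RFRS \cite{Ag08}. As $\chi(X)>0$, we have
$b_2^{(2)}(\pi_1X)>0$. By the theorem from \cite{FS} quoted in the
introduction, $\pi_1X$ is incoherent.
\end{exmp}

\end{document}
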